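\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\Sp{\mathbb S^2}
\def\V{\mathcal V}
\def\X{\mathfrak X}
\def\E{\mathcal E}
\def\sgn{\operatorname{sgn}}

\title[Borehole Seismic Data with Arbitrary Caustics]{Microlocal Analysis of Borehole Seismic Data with Arbitrary Caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider linearized acoustic imaging with sources filling an open subset of the surface and receivers in a vertical borehole. Reconstruction without artifacts was known for backgrounds without multipathing. We prove it for a generic smooth background, with no restriction on the number or type of caustics. After a pseudodifferential filter is applied to the data, backprojection recovers every illuminated singularity, with the Sobolev estimate of the constant speed case. Genericity cannot be dropped: we give a background in which an illuminated singularity produces smooth data, even when the sources cover the surface. For every background without an open set of perfectly focused points, an open dense set of illuminated singularities is still recovered. We also remove the slope restriction and the exceptional set from the fold caustic theorem of Felea, Gaburro, Greenleaf and Nolan.
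\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

A vertical seismic profile is recorded by lowering receivers into a well and firing sources at the surface. The receivers are then close to the rock to be imaged, but the waves must still cross the overburden. There, variations in the sound speed fold the wavefronts and create several paths between the same two points. Backprojection may then put a recorded singularity in the wrong place, producing an \emph{artifact}.

The aim of this paper is to decide whether artifacts can be avoided when nothing is assumed about the caustics of the background. We work with the \textbf{dense array} data set of Felea, Gaburro, Greenleaf and Nolan \cite{FGGN}. The Earth is $\R^3_+=\{x_3>0\}$, with $x_3$ the depth. The sources $S=(s,0)$ fill an open subset $\Sigma_S$ of the surface, and the receivers fill
$$\Sigma_R=\{R=(0,0,r):\ r_{min}<r<r_{max}\},\qquad 0\le r_{min}<r_{max}<\infty .$$
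Time runs over a bounded interval $T=(t_{min},t_{max})$. The data set $\D=\Sigma_S\times\Sigma_R\times T$ is four-dimensional, so the problem is overdetermined by one variable.

Two results are proved in \cite{FGGN} for the linearized scattering operator $F$. If there are no caustics and the connecting rays are unique, then $F^*F$ is a pseudodifferential operator \cite[Thm.~3.1]{FGGN}. If the caustics are folds of small slope, then the canonical relation of $F$ is a folded cross cap outside a set of codimension at least four \cite[Thm.~5.1]{FGGN}. In the second case $F^*F$ contains an artifact, and its removability is left open. Cusps and worse caustics are not treated, nor are coincidences between rays that are far apart.

In Sec.~\ref{sec model} we set up the model and define the set $\V$ of \emph{illuminated} covectors. Our main result is Thm.~\ref{thm generic} in Sec.~\ref{sec generic}. For a residual set of smooth backgrounds, with caustics of any kind, and for every conically compact subset of $\V$, there is a filter $Q$ on the data such that $F^*QF$ is pseudodifferential and is elliptic on that subset. Thus the artifacts are removed to all orders. The reason is that each illuminated covector is seen by a curve of broken rays. We show that, for all covectors simultaneously, almost every ray on this curve is determined by the data it produces.

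It is natural to ask for the same conclusion for \emph{every} smooth background. In Sec.~\ref{sec focusing} we obtain it on an open dense subset of $\V$, provided that the background has no open set of perfectly focused points (Thm.~\ref{thm dense}). In Sec.~\ref{sec fold} we return to fold caustics and prove the folded cross cap theorem with no slope condition and no exceptional set (Thm.~\ref{thm fold}).

Finally, in Sec.~\ref{sec invisible} we show that the statement for all backgrounds and all of $\V$ is false, whatever method of reconstruction is used (Thm.~\ref{thm invisible}). The example has no conjugate points on the recorded rays, so no hypothesis on the type of their caustics can replace genericity. An appendix, Sec.~\ref{sec app}, contains a transversality lemma and the singularity theory we need.

\section{Scattering model and microlocal analysis}\label{sec model}

\subsection{Scattering model and normal operator}

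We write $c$ for the background sound speed $c_0$. \emph{Rays} are the geodesics of $c^{-2}dx^2$, parametrized by travel time. For $x\in\R^3$ and $\omega\in\Sp$, let $\gamma_{x,\omega}$ be the complete ray with $\gamma(0)=x$ and $\dot\gamma(0)=c(x)\omega$. Let $\Phi_t(x,\omega)\in\R^3\times\Sp$ be its position and direction at time $t$. Norms and inner products are Euclidean, and $x'=(x_1,x_2)$.

\begin{asm}\label{asm c}
The function $c\in C^\infty(\R^3)$ is bounded above and below by positive constants. A ray that crosses the surface transversally upward stays in $\{x_3<0\}$ from then on.
\end{asm}

The second condition says that waves leaving the Earth are not recorded. It involves only the values of $c$ on $\{x_3\le0\}$, and it holds if $\partial_3c\ge0$ there.

Let $G$ solve $(c^{-2}\partial_t^2-\Delta_x)G(x,y,t)=\delta(t)\delta(x-y)$, with $G=0$ for $t<0$. Put $Y=\R^3_+\setminus\overline{\Sigma_R}$. For a perturbation $u=\delta c\in\E'(Y)$, the linearized data are
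\begin{equation}\label{def F}
Fu(s,r,t)=\partial_t^2\iint G(R,y,t-t_1)\,G(y,S,t_1)\,\frac{2u(y)}{c(y)^3}\,dt_1\,dy .
\end{equation}

The microlocal study of such operators goes back to Beylkin \cite{Be85} and Rakesh \cite{Ra88}. Nolan and Symes \cite{NS97} and ten Kroode, Smit and Verdel \cite{KSV98} showed that $F^*F$ is pseudodifferential under the traveltime injectivity condition (TIC), a form of the Bolker condition \cite{Gu85}. Normal operators for fold caustics were analyzed in \cite{N00,FG08,FGP12}.

The closest earlier generic result is due to Stolk \cite{St00}. For sources and receivers that both fill open subsets of the surface, he showed that the nonmicrolocal part of $F^*F$ is generically less singular than the pseudodifferential part, and he gave an example where it is not. The idea of keeping only a well-behaved part of an overdetermined data set is used by Stefanov and Uhlmann \cite{SU08} for the geodesic ray transform. They assume that a large enough such part exists. Our task is to prove that it does.

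\subsection{Broken rays}

A \emph{broken ray} is a sextuple $b=(y,\alpha,\beta,t_S,t_R,\lambda)$ with $y\in Y$, $\alpha,\beta\in\Sp$, $t_S,t_R>0$ and $\lambda\ne0$, such that
$$\Phi_{t_S}(y,\alpha)=(S,\alpha_S),\qquad \Phi_{t_R}(y,\beta)=(R,\beta_R),\qquad t:=t_S+t_R\in T,$$
for some $S\in\Sigma_S$ and $R\in\Sigma_R$. Thus both legs are traced outward from the scattering point $y$. Put
$$\pi_L(b)=\Big(s,r,t;\ \frac{\lambda\alpha_S'}{c(S)},\ \frac{\lambda(\beta_R)_3}{c(R)},\ -\lambda\Big),\qquad
\pi_R(b)=(y,\eta)=\Big(y,\ \frac{\lambda(\alpha+\beta)}{c(y)}\Big).$$

We say that $b$ \emph{grazes} if $\alpha_S$ is horizontal or $\beta_R$ is vertical. This depends only on $\pi_L(b)$. If $b$ does not graze, then Assumption \ref{asm c} shows that $\alpha_S$ points upward and that $(y,\alpha)$ determines $t_S$. In that case $\pi_L(b)$ determines $\alpha_S$, but it determines $\beta_R$ only up to a rotation about the borehole.

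Let $\Gamma=(r_{min},r_{max})\times\Sp\times(0,\infty)$, and define
$$\Pi:\Gamma\to\R^3,\qquad \Pi(r,\vartheta,v)=\gamma_{R,\vartheta}(v).$$
To $b$ we attach $m=(r,-\beta_R,t_R)\in\Gamma$, so that $y=\Pi(m)$. The nongrazing broken rays form a $7$-manifold with coordinates $(m,\alpha,\lambda)$. Let $C$ be its open subset where $\alpha+\beta\ne0$, which excludes the unbroken rays.

\begin{lem}\label{lem C}
(a) The map $b\mapsto(m,\eta)$ identifies $C$ with an open subset of $\Gamma\times\R^3$, and $\pi_R(m,\eta)=(\Pi(m),\eta)$. With $\nu=\eta/|\eta|$,
\begin{equation}\label{eq alpha}
\alpha=2(\beta\cdot\nu)\nu-\beta .
\end{equation}

(b) At $b\in C$ the following are equivalent: $\Pi$ is a submersion; $\pi_R$ is a submersion; $\pi_L$ is an immersion; the map $(\beta,v)\mapsto\gamma_{y,\beta}(v)$ is transversal to $\Sigma_R$. We then call $b$ \emph{regular}.

(c) The regular rays over a given $(y,\eta)$ form a smooth curve, on which $\beta$ is an immersion.
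\end{lem}

\begin{proof}
(a) We have $\eta\cdot\beta=\lambda(1+\alpha\cdot\beta)/c\ne0$. Given $\beta$ and $\eta$, the condition $|c\eta/\lambda-\beta|=1$ gives $\lambda=c|\eta|^2/(2\eta\cdot\beta)$, and then \eqref{eq alpha}.

(b) The first two conditions agree by (a). The second and third agree for any canonical relation; see Sec.~\ref{sec sing}. On the $6$-manifold of ray segments, both endpoint maps are submersions. The first and fourth conditions each say that a fiber of one of them meets the preimage of $\Sigma_R$ under the other transversally.

(c) The curve is an open subset of the regular part of $\Pi^{-1}(y)$. A tangent vector with $\delta\beta=0$ satisfies $c(R)\beta_R\,\delta t_R=(0,0,\delta r)$. Since $\beta_R$ is not vertical, this vector vanishes.
\end{proof}

A ray $b\in C$ is regular whenever $y$ is not conjugate to $R$ along its receiver leg. Hence the regular rays are open and dense in $C$. No condition is placed on conjugate points along the source leg.

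\begin{defn}
A covector is \emph{illuminated} if it equals $\pi_R(b)$ for a regular $b$. The set $\V$ of such covectors is an open cone, dense in $\pi_R(C)$. A regular $b$ is \emph{simple} if no other broken ray $\tilde b$ has $\pi_L(\tilde b)=\pi_L(b)$. A covector is \emph{resolved} if it equals $\pi_R(b)$ for a simple $b$.
\end{defn}

Simplicity is the pointwise Bolker condition of \cite{MST23,Bu25}, with the unbroken rays included among the competitors $\tilde b$.

\subsection{Microlocal analysis}

For $x\ne y$, the function $G$ is a Lagrangian distribution with nonvanishing principal symbol. Its wavefront set is given by the rays from $y$ to $x$, with nonzero frequency dual to $t$ \cite{DH72}. The kernel of \eqref{def F} is obtained from two copies of $G$ by convolution in $t$ and restriction. These operations are defined because the frequency is nonzero, and they are transversal when the source leg does not graze. This gives the first two of the following standard facts; see \cite{Ra88,NS97,KSV98}, and \cite{FGGN} for the order. The third is the clean composition theorem \cite[Thm.~25.2.3]{Ho} under the TIC.

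\begin{itemize}
\item[(F1)] The wavefront relation of $F$ is contained in the set of pairs $(\pi_L(b),\pi_R(b))$, with $b$ a broken ray.
\item[(F2)] $C$ is an immersed canonical relation. The contribution to $F$ of the rays near a point of $C$ is a Fourier integral operator of order $\frac34$ with nonvanishing principal symbol.
\item[(F3)] Let $A$ be a Fourier integral operator of order $\frac34$, with compact support, associated with an open cone $U\subset C$ on which $\pi_L$ is an embedding. Then $A^*A\in\Psi^2$. Its principal symbol is nonnegative, and is positive at $\pi_R(b)$ if the symbol of $A$ is nonzero at $b$. Also $A^*:H^k\to H^{k-1}$ is bounded for all $k$.
\end{itemize}

Let $\X$ be the closure of $C_c^\infty(\R^3_+)$ for the seminorms $\sup|\partial^\kappa f|$. It is a separable Fr\'echet space. If $c$ satisfies Assumption \ref{asm c}, so does $e^fc$ for every $f\in\X$. Below, $\Omega\Subset Y$ is open. A closed cone in $T^*\Omega\setminus0$ is \emph{conically compact} if its projection to $\Omega$ is compact.

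\begin{prop}[Filter construction]\label{prop filter}
Let $K\subset T^*\Omega\setminus0$ be a conically compact set of resolved covectors. There is a nonnegative $Q\in\Psi^0(\D)$, with compactly supported kernel, such that
\begin{equation}\label{eq normal}
F^*QF\in\Psi^2(\Omega),\qquad F^*QF\ \text{ is elliptic on }K .
\end{equation}
The same $Q$ has this property for $e^fc$, for all $f$ near $0$ in $\X$. Moreover, there is $P\in\Psi^{-2}(\Omega)$ with
\begin{equation}\label{eq param}
WF(PF^*QFu-u)\cap K=\emptyset,\qquad u\in\E'(\Omega).
\end{equation}
Finally, there is $\chi\in C_c^\infty(\D)$ such that, for $k,M\in\R$ and every compactly supported $B\in\Psi^0(\Omega)$ with $WF(B)\subset K$,
\begin{equation}\label{eq est}
\|Bu\|_{H^{k+1}}\lesssim\|\chi Fu\|_{H^k}+\|u\|_{H^{-M}}
\end{equation}
for all $u$ supported in a fixed compact subset of $\Omega$.
\end{prop}

\begin{proof}
Let $b$ be simple, with $\pi_R(b)\in K$. Choose a small open cone $U\ni b$ such that $\pi_L$ is an embedding, and $y\in\Omega$, on a neighborhood of $\overline U$. The broken rays with $y\in\overline\Omega$ and with $\pi_L$ in a given compact subset of $T^*\D\setminus0$ form a compact set. Since $b$ is simple, $\pi_L(b)$ therefore has a conically compact neighborhood $W$ such that every broken ray with $y\in\overline\Omega$ and $\pi_L\in W$ lies in $U$.

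Take $Q_b\in\Psi^0(\D)$, compactly supported, elliptic at $\pi_L(b)$, and with $WF(Q_b)\subset W$. By (F1) and (F2), $A_b=Q_bF$ on $\E'(\Omega)$ is, modulo a smoothing operator, of the kind considered in (F3). So $A_b^*A_b\in\Psi^2(\Omega)$ has a nonnegative principal symbol, positive on a cone around $\pi_R(b)$. Cover $K$ by finitely many such cones and put $Q=\sum Q_b^*Q_b$. Then $F^*QF=\sum A_b^*A_b$, which proves \eqref{eq normal}.

Now perturb $c$, regarding $U$ as a fixed set in the coordinates $(m,\eta)$. For small $f$, the map $\pi_L$ is still an embedding on $U$. The property of $W$ persists, by the same compactness. Since $\pi_R$ is a submersion, the elliptic set of $A_b^*A_b$ still contains a fixed cone around $\pi_R(b)$. Choosing the finite cover from these cones gives the second assertion.

Let $P$ be a microlocal parametrix of $F^*QF$ near $K$. This gives \eqref{eq param}. Modulo a smoothing operator, $B=\sum BPA_b^*Q_bF$, so \eqref{eq est} follows from (F3).
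\end{proof}

\section{Dense array: generic $c_0$}\label{sec generic}

\begin{thm}\label{thm generic}
Let $c_*$ be any background satisfying Assumption \ref{asm c}. There is a residual set $\mathcal G\subset\X$ such that the following holds for $c=e^fc_*$ with $f\in\mathcal G$, and for all $\Sigma_S$, $\Sigma_R$ and $T$.

For every $(y,\eta)\in\V$, almost every point of the curve of regular rays over $(y,\eta)$ is simple. In particular, every illuminated covector is resolved. For every $\Omega\Subset Y$ and every conically compact $K\subset\V\cap T^*\Omega$, there is a filter $Q$ for which \eqref{eq normal}, \eqref{eq param} and \eqref{eq est} hold.
\end{thm}

Thus $Fu$ modulo $C^\infty$ determines $u$ microlocally on all of $\V$. For fixed $\D$, $\Omega$ and $K$, the set $\{f:K\subset\V\}$ is open, and by Prop.~\ref{prop filter} a filter exists for an open dense subset of it. Note that the filter acts before backprojection. We do not construct a parametrix for the unfiltered operator $F^*F$.

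The proof is a dimension count. Up to scaling, the covectors form a $5$-manifold. A coincidence between two broken rays is at least one condition, so six independent coincidences should not occur over one covector. Independence is the main issue, since the rays involved may be periodic or may retrace one another. We also avoid assuming that the competing ray is regular.

\subsection{Moving one ray and fixing others}

A \emph{segment} is the restriction of a ray to a compact interval. Fix $y\in\R^3_+$. A segment $\mu$ \emph{covers} $\omega\in\Sp$ if, for some $t_0$ and some choice of sign, $\mu(t_0\pm t)=\gamma_{y,\omega}(t)$ for all small $t\ge0$. It then lies on the complete ray $\gamma_{y,\omega}$. A segment passes through $y$ finitely many times, so it covers only finitely many directions.

Control of geodesics by conformal perturbations is well known; see, e.g., \cite{RR12}. We prove the version we need.

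\begin{lem}\label{lem control}
Let $\gamma=\gamma_{y,\omega}$ and $\ell>0$, with $\gamma(t)\ne y$ for $0<t<\ell$. Let $\mu_1,\dots,\mu_k$ be segments that do not cover $\omega$. Consider the first variation of $\Phi_\ell(y,\omega)$ when $c$ is replaced by $e^{\epsilon h}c$. As $h$ ranges over the functions in $C_c^\infty(\R^3_+)$ that vanish near all the $\mu_i$, this variation fills the tangent space of $\R^3\times\Sp$.
\end{lem}

\begin{proof}
Suppose that a segment $\mu$ contains points $\gamma(t_n)=\mu(s_n)$ with $t_n\downarrow0$. After passing to a subsequence, $s_n$ converges monotonically to some $s$ with $\mu(s)=y$. Taking the limit of the unit secants shows that $\mu$ covers $\omega$. So $\gamma(t)$ lies on no $\mu_i$ for small $t>0$.

Choose $\delta\in(0,\ell)$ with $\gamma$ injective on $[0,\delta]$. The segment $\gamma|_{[\delta,\ell]}$ does not cover $\omega$ either. Otherwise $\gamma(\ell-t)=\gamma(t)$ for all $t$, and $\dot\gamma(\ell/2)=0$. Hence there is a coordinate ball $O\subset\R^3_+$, centered at some $\gamma(t_0)$ and missing $y$, $\gamma(\ell)$ and the $\mu_i$, which $\gamma|_{[0,\ell]}$ crosses exactly once, along a coordinate axis. We use $h\in C_c^\infty(O)$.

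Lift $\gamma$ to an orbit of $H=c(x)|p|$ in $\{H=1\}$, and identify this level set with $\R^3\times\Sp$. Let $Z_h\in\ker dH$ be the variation of the endpoint. Let $W(t)$ solve the linearized Hamilton equations, with spatial part $J(t)$. The quantities $\kappa=dH(W)$ and $j=p\cdot J$ are constant, the second because $H$ is homogeneous in $p$. The variation of $H$ is $hH$. So, up to sign, the symplectic product of $Z_h$ with $W(\ell)$ is
$$\int_0^\ell\big(dh(J(t))+\kappa\,h(\gamma(t))\big)\,dt .$$

Suppose that this vanishes for all $h$. Taking $h$ that vanish on $\gamma$ shows that $J$ is parallel to $\dot\gamma$ in $O$, so $J=j\dot\gamma$ there. The first term then integrates to zero for every $h$, which gives $\kappa=0$. Let $X_H$ be the Hamiltonian vector field. The solution $W-jX_H$ has zero spatial part on an interval, so $\dot x=cp/|p|$ shows that its fiber part is parallel to $p$. It is also annihilated by $dH$, so it vanishes. Thus the symplectic annihilator of the $Z_h$ is spanned by $X_H$, and the $Z_h$ fill $\ker dH$.
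\end{proof}

\subsection{Equations for a coincidence}

For $(y,\nu,\beta)\in\R^3_+\times\Sp\times\Sp$, define $\alpha$ by \eqref{eq alpha}. Write
$$\Phi_v(y,\beta)=(X,\omega),\qquad \Phi_v(y,\tilde\beta)=(\tilde X,\tilde\omega),$$
and let $\mathcal R_\theta$ be the rotation through $\theta$ about the vertical axis. We consider six systems of equations, each with an auxiliary unknown $q$:
$$
\begin{array}{lll}
(E_{1\alpha})&\gamma_{y,\alpha}(w)=y,& q=w;\\[2pt]
(E_{1\beta})&\gamma_{y,\beta}(w)=y,& q=w;\\[2pt]
(E_2)&X'=0,\quad\gamma_{y,\alpha}(w)=X,& q=(v,w);\\[2pt]
(E_3)&X'=0,\quad\gamma_{y,\alpha}(w)=\gamma_{X,-\mathcal R_\theta\omega}(v+w),\quad& q=(v,w,\theta);\\[2pt]
(E_{4,i})&X=\tilde X,\quad\omega_3=\tilde\omega_3,\quad\tilde X_i=0,& q=(v,\tilde\beta),\quad i=1,2.
\end{array}
$$
Write any one of them as $E(y,\nu,\beta,q;f)=0$, where $c=e^fc_*$. Here $q$ ranges over a manifold $\mathcal Q$, and $E$ takes values in $\R^n$. In every case
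\begin{equation}\label{eq count}
n\ge\dim\mathcal Q+2 .
\end{equation}
Each solution involves at most three segments, and it is unaffected by perturbations $h$ that vanish near them.

Call a solution \emph{controllable} if it has the following property. Given finitely many segments that cover none of $\pm\alpha,\pm\beta$, the differential of $E$ is onto $\R^n$ when we vary only $\beta$, $q$ and $f$, the last in directions $h\in C_c^\infty(\R^3_+)$ that vanish near those segments.

\begin{lem}\label{lem cases}
Let $b$ be regular and not simple, with $\alpha\ne\beta$. Then one of the six systems has a controllable solution with the $y$, $\nu$ and $\beta$ of $b$.
\end{lem}

\begin{proof}
In each use of Lemma \ref{lem control}, we add the given finite list of segments to those named below. We take $v=t_R$ throughout.

\emph{Case 1: one of the complete rays $\gamma_{y,\alpha}$, $\gamma_{y,\beta}$ returns to $y$.} Let $w\ne0$ be a return time of least modulus. This solves $(E_{1\alpha})$ or $(E_{1\beta})$. The solution is controllable by Lemma \ref{lem control}, applied to the direction $(\sgn w)\alpha$ or $(\sgn w)\beta$.

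From now on, each of these two rays passes through $y$ only once. In particular, the receiver leg covers only $\beta$, and $\beta\ne\pm\alpha$.

\emph{Case 2: $R=\gamma_{y,\alpha}(w)$ for some $w$.} Then $w\ne0$, and $(E_2)$ holds. By Lemma \ref{lem control}, perturbations that vanish near the receiver leg move $\gamma_{y,\alpha}(w)$ freely while fixing $X$. By Lemma \ref{lem C}(b), $X'$ has rank two as a function of $(\beta,v)$. So the differential is onto.

From now on, $R$ does not lie on $\gamma_{y,\alpha}$. Let $\tilde b\ne b$ satisfy $\pi_L(\tilde b)=\pi_L(b)$. The two broken rays have the same $\lambda$, $S$, $\alpha_S$, $R$ and $t$. So, with $w=t_S-\tilde t_S$ and some $\theta$,
\begin{equation}\label{eq partner}
\tilde y=\gamma_{y,\alpha}(w),\qquad \tilde t_R=t_R+w,\qquad\tilde\beta_R=\mathcal R_\theta\beta_R .
\end{equation}

\emph{Case 3: $w\ne0$.} Then $(E_3)$ holds. Both receiver legs contain $R$, so neither covers $\pm\alpha$. By Lemma \ref{lem control}, we can move $\gamma_{y,\alpha}(w)$ freely while fixing both legs. The equations $X'=0$ are handled as in Case 2.

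\emph{Case 4: $w=0$.} Then $\tilde y=y$, $\tilde\alpha=\alpha$ and $\tilde t_R=t_R$, so $\tilde\beta\ne\beta$. Since $\tilde\omega=\tilde\beta_R$ is not vertical, we can choose $i\in\{1,2\}$ with $\tilde\omega_i\ne0$, and $(E_{4,i})$ holds.

The receiver leg of $\tilde b$ does not cover $\beta$. If it did, it would lie on $\gamma_{y,\beta}$. It would then meet $y$ only at its initial point, and this forces $\tilde\beta=\beta$. By Lemma \ref{lem control}, we can therefore move $(X,\omega)$ freely while fixing $(\tilde X,\tilde\omega)$. As $\omega$ is not vertical, this controls the first four equations and leaves the fifth unchanged. For the fifth, $\partial_v\tilde X_i=c\,\tilde\omega_i\ne0$.
\end{proof}

Case 1 is related to a result of Sogge and Zelditch \cite{SZ02}: for a generic metric, the loop directions at every point have measure zero.

\subsection{Proof of Thm.~\ref{thm generic}}

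Fix one of the six systems. On
$$Z=\R^3_+\times\Sp\times(\Sp\times\mathcal Q)^6,\qquad z=(y,\nu,\beta_1,q_1,\dots,\beta_6,q_6),$$
define
$$\mathbf E(z;f)=\big(E(y,\nu,\beta_j,q_j;f)\big)_{j=1}^6\in\R^{6n}.$$
By \eqref{eq count}, $\dim Z-6n\le5$. Let $Z_f$ be the set of zeros $z$ of $\mathbf E(\cdot\,;f)$ at which the differential in $(z,f)$ is onto. By Lemma \ref{lem sard}, for $f$ in a residual set, $Z_f$ is contained in a submanifold of dimension at most $5$. Let $\mathcal G$ be the intersection of these residual sets over the six systems. It does not depend on $\Sigma_S$, $\Sigma_R$ or $T$.

Let $f\in\mathcal G$ and $(y,\eta)\in\V$. By Lemma \ref{lem C}(c), the curve of regular rays over $(y,\eta)$ is a countable union of arcs, each parametrized by one Cartesian coordinate $a$ of $\beta$. On such an arc $\beta(a)$ is injective, and by \eqref{eq alpha} so is $\alpha(a)$. Also, $\alpha=\beta$ only when $\beta=\pm\nu$.

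Suppose that the nonsimple rays of some arc do not form a null set. By Lemma \ref{lem cases}, there are one system $E$ and a non-null set $I$ of parameters such that $E$ has a controllable solution $(y,\nu,\beta(a),q(a))$ for each $a\in I$. Let $N\subset\R^6$ be the image of $Z_f$ under
$$z\mapsto(a(\beta_1),\dots,a(\beta_6)).$$
This map is smooth, so $N$ is a null set. We choose $a_1,\dots,a_6\in I$ in turn, subject to two conditions.

\begin{itemize}
\item[(i)] For $j<6$, the slice of $N$ with first coordinates $a_1,\dots,a_j$ is null in $\R^{6-j}$. For $j=6$, the point $(a_1,\dots,a_6)$ is not in $N$.
\item[(ii)] No segment of the solutions at $a_1,\dots,a_{j-1}$ covers any of $\pm\alpha(a_j)$, $\pm\beta(a_j)$.
\end{itemize}

By Fubini's theorem, (i) excludes a null set of values of $a_j$. Condition (ii) excludes finitely many values. Since $I$ is not null, the choice is possible.

Let $z$ be the resulting zero of $\mathbf E(\cdot\,;f)$. Vary $(\beta_j,q_j)$, and vary $f$ by functions that vanish near the segments of the first $j-1$ solutions. This leaves the first $j-1$ blocks of $\mathbf E$ unchanged. By (ii) and controllability, it gives an arbitrary variation of the $j$th block. So the differential of $\mathbf E$ is onto, and $z\in Z_f$. This contradicts $(a_1,\dots,a_6)\notin N$.

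Hence almost every regular ray over $(y,\eta)$ is simple. The remaining assertions follow from Prop.~\ref{prop filter}. \qed

\begin{rem}
The functions $h$ in Lemma \ref{lem control} can be supported arbitrarily close to $y$. So for any open $O\subset\R^3_+$, the same proof applies with $\X$ replaced by the closure of $C_c^\infty(O)$, and with $y$ restricted to $O$. It suffices to perturb the background in the region being imaged. The overburden that creates the caustics can be left as it is.
\end{rem}

\section{Dense array: no perfect focusing}\label{sec focusing}

Backgrounds with symmetries, such as layered media, need not be generic. The next result requires no perturbation.

\begin{defn}
A point $y\in Y$ is \emph{perfectly focused} if, for some $w\ne0$, the point $\gamma_{y,\alpha}(w)$ is independent of $\alpha$ in a nonempty open subset of $\Sp$.
\end{defn}

\begin{thm}\label{thm dense}
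Let $c$ satisfy Assumption \ref{asm c}, and suppose that the set of perfectly focused points has empty interior. Then the simple rays are dense in $C$. For each $\Omega\Subset Y$ there is an open dense cone in $\V\cap T^*\Omega$ such that \eqref{eq normal}, \eqref{eq param} and \eqref{eq est} hold, with a suitable filter, for each of its conically compact subsets.
\end{thm}

\begin{proof}
The second assertion follows from the first: take the union of the elliptic sets of the operators $A_b^*A_b$ in the proof of Prop.~\ref{prop filter}.

For the first, normalize $\lambda=1$, so that the nongrazing broken rays form a $6$-manifold $\mathcal B$. Let $\mathcal N\subset\mathcal B$ be the set where $\alpha+\beta=0$ or where $y$ is conjugate to $R$ along the receiver leg. It is closed. It has measure zero, because conjugate points along a ray are discrete. Suppose that some nonempty open set $U\subset\mathcal B\setminus\mathcal N$ contains no simple ray. We may assume that $\pi_L$ is an embedding on $U$.

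\emph{Step 1: a smooth family of coincidences.} Cover $\mathcal B\setminus U$ by countably many compact subsets $L_i$. We require each $L_i$ to lie either in $\mathcal N$, or in an open subset of $\mathcal B\setminus\mathcal N$ on which $\pi_L$ is an embedding. The relatively closed sets $U\cap\pi_L^{-1}(\pi_L(L_i))$ cover $U$. By Baire's theorem, one of them contains a nonempty open set $U_1$.

The corresponding $L_i$ is not contained in $\mathcal N$, since $\pi_L(\mathcal N)$ has zero $6$-dimensional Hausdorff measure. Inverting $\pi_L$ near $L_i$ gives a diffeomorphism $b\mapsto\tilde b$ from $U_1$ onto an open subset of $\mathcal B\setminus\mathcal N$, with $\tilde b\ne b$ and $\pi_L(\tilde b)=\pi_L(b)$.

\emph{Step 2: the shift is independent of $r$.} Off $\mathcal N$, the variables $(y,\alpha,r)$ are local coordinates. Shrink $U_1$ to a box in them. The receiver travel times of $b$ and $\tilde b$ are then smooth functions $\tau(r,y)$ and $\tilde\tau(r,\tilde y)$, with
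$$\nabla_y\tau=-\beta/c(y),\qquad \nabla_{\tilde y}\tilde\tau=-\tilde\beta/c(\tilde y).$$
By \eqref{eq partner}, there is a smooth $w=w(y,\alpha,r)$ with $(\tilde y,\tilde\alpha)=\Phi_w(y,\alpha)$ and
\begin{equation}\label{eq times}
\tilde\tau(r,\tilde y)=\tau(r,y)+w,\qquad(\partial_r\tilde\tau)(r,\tilde y)=(\partial_r\tau)(r,y).
\end{equation}
Differentiating the first equation in $r$ and using the second gives $(1+\tilde\alpha\cdot\tilde\beta)\,\partial_rw=0$. So $w$, $\tilde y$ and $\tilde\alpha$ do not depend on $r$, and $(y,\alpha)\mapsto(\tilde y,\tilde\alpha)$ is a diffeomorphism onto an open set.

If $w\equiv0$, then $\tilde\tau=\tau$, so $\tilde\beta=\beta$ and $\tilde b=b$. Hence, after shrinking $U_1$, we have $w\ne0$.

\emph{Step 3: focusing.} Vary $\alpha$ with $y$ fixed. The Gauss lemma gives $\tilde\alpha\cdot\delta\tilde y=c(\tilde y)\,\delta w$, while \eqref{eq times} gives $-\tilde\beta\cdot\delta\tilde y=c(\tilde y)\,\delta w$. Therefore
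$$\big(\tilde\alpha+\tilde\beta(r,\tilde y)\big)\cdot\delta\tilde y=0\qquad\text{for all }r,$$
and $\delta\tilde y$ does not depend on $r$.

Suppose that $\partial_\alpha\tilde y\ne0$ somewhere. Then, for an open set of $(\tilde y,\tilde\alpha)$, the curve $r\mapsto\tilde\beta(r,\tilde y)$ and the point $-\tilde\alpha$ lie in one plane. By Lemma \ref{lem C}(c), the curve contains three distinct points of the sphere. So the plane is determined by $\tilde y$ alone, and it cannot contain $-\tilde\alpha$ for an open set of $\tilde\alpha$.

Hence $\partial_\alpha\tilde y=0$, and then $\partial_\alpha w=0$. Every $y$ in an open set is perfectly focused, contrary to hypothesis.
\end{proof}

\section{Dense array: fold caustics}\label{sec fold}

In our notation, the fold caustic condition of \cite[Def.~5.1]{FGGN} has two parts: (i) each map $\Pi(r,\cdot,\cdot)$ has at most Whitney folds, and (ii) $\Pi$ is a submersion with folds. The singularity classes are recalled in Sec.~\ref{sec sing}.

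\begin{defn}[\cite{FG08}]
The relation $C$ is a \emph{folded cross cap} if $\pi_R$ is a submersion with folds, $\pi_L$ is a cross cap, and the images of their common critical set $\Sigma$ under both maps are nonradial. The last condition means that the canonical $1$-form restricts to a nowhere vanishing form on each image.
\end{defn}

\begin{thm}\label{thm fold}
If $\Pi$ is a submersion with folds, then $C$ is a folded cross cap near every one of its points.
\end{thm}

Compared with \cite[Thm.~5.1]{FGGN}, this dispenses with part (i), with the small slope assumption, and with the transversality of the source rays to the caustic surface used in the proof there. The exceptional set is empty. The composition theorem of \cite{FG08} therefore applies microlocally near every point of $\Sigma$.

\begin{proof}
By Lemma \ref{lem C}(a), $\pi_R=\Pi\times\mathrm{id}$. So $\pi_R$ is a submersion with folds, and $\Sigma=\{(m,\eta)\in C:m\in\Sigma(\Pi)\}$, where $\Sigma(\Pi)$ is the critical set of $\Pi$. By Sec.~\ref{sec sing}, $d\pi_L$ drops rank by one exactly on $\Sigma$, and its maximal minors generate the ideal of $\Sigma$. To show that $\pi_L$ is a cross cap, it remains to check that $\ker d\pi_L\cap T\Sigma=0$.

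Let $V\in\ker d\pi_L$. Along $V$, the quantities $\lambda$, $S$, $\alpha_S$, $r$ and $t$ are stationary. Following the source leg gives $\delta y=-c\,\alpha\,\delta t_S$. The Gauss lemma for the receiver leg gives $-\beta\cdot\delta y=c\,\delta t_R=-c\,\delta t_S$. Hence $(1+\alpha\cdot\beta)\,\delta t_S=0$, and so
$$\delta t_S=0,\qquad \delta y=0,\qquad \delta\alpha=0 .$$
Thus the component $\delta m$ of $V$ lies in $\ker d\Pi$. If also $V\in T\Sigma$, then $\delta m\in\ker d\Pi\cap T\Sigma(\Pi)=0$. Since $(m,\alpha,\lambda)$ are coordinates, $V=0$.

For nonradiality, note that $T\Gamma=\ker d\Pi\oplus T\Sigma(\Pi)$ at a fold point. So $d\Pi(T\Sigma(\Pi))$ is the whole image of $d\Pi$, and this contains $\partial_v\Pi=-c\beta$. But
$$\eta\cdot\beta=\lambda(1+\alpha\cdot\beta)/c\ne0 .$$
Hence $\pi_R^*(\eta\cdot dy)$ vanishes nowhere on $\Sigma$. On a homogeneous canonical relation, the pullbacks of the two canonical $1$-forms agree. So both images are nonradial.
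\end{proof}

\section{Dense array: invisible singularities}\label{sec invisible}

Exact cancellation of singularities is known in formally determined problems, such as synthetic aperture radar \cite{SU13} and the ray transform on surfaces with conjugate points \cite{MSU15}. For the dense array, the cancellation has to occur along an entire curve of broken rays. A mirror symmetry can achieve this.

\begin{thm}\label{thm invisible}
Fix $\Sigma_R$. There are $s_0\in\R^2\setminus0$ and $t_0>0$ with the following property. For every $T\ni t_0$ there are a background $c=c(x_1,x_2)$ satisfying Assumption \ref{asm c}, an open set $\Omega\Subset Y$ and a real $u\in\E'(\Omega)$ such that, for every $\Sigma_S\ni(s_0,0)$:
\begin{itemize}
\item[(a)] no broken ray with $y\in\Omega$ has conjugate points on either leg;
\item[(b)] $WF(u)\cap\V\ne\emptyset$;
\item[(c)] $Fu\in C^\infty(\D)$.
\end{itemize}
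\end{thm}

Thus Thm.~\ref{thm generic} fails for some smooth backgrounds, and the dense cone in Thm.~\ref{thm dense} cannot always be all of $\V\cap T^*\Omega$. There is no conflict with \cite[Thm.~3.1]{FGGN}, because here some points are joined to each receiver by two minimizing rays.

\begin{proof}
\emph{Step 1: the background.} Use cylindrical coordinates
$$x_1+1=\varrho\cos\varphi,\qquad x_2=\varrho\sin\varphi,\qquad x_3=z.$$
The borehole lies at $\varrho=1$, $\varphi=0$. For $c=\varrho$, the ray metric is
$$\varrho^{-2}(dz^2+d\varrho^2)+d\varphi^2,$$
the product of a hyperbolic plane and a circle. It has no conjugate points. Along a ray, $\dot\varphi$ is constant and $|\frac{d}{dt}\log\varrho|\le1$. If $z$ is not constant, then $(z,\varrho)$ moves on a semicircle centered on $\{\varrho=0\}$.

Fix $z_0>r_{max}$ and put $y_0=(-2,0,z_0)$. There $\varrho=1$, $\varphi=\pi$, $\partial_\varrho=-\partial_{x_1}$ and $\partial_\varphi=-\partial_{x_2}$. Let $\Omega$ be a small ball around $y_0$, on whose closure $z>r_{max}$, $|\log\varrho|<1$ and $|\varphi-\pi|<\pi/2$.

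Given $T$, let $c$ be a smooth positive function of $\varrho$ that equals $\varrho$ for $|\log\varrho|\le t_{max}+1$ and is constant near $0$ and near $\infty$. Assumption \ref{asm c} holds because $\partial_3c=0$. Rays of length at most $t_{max}$ from $\Omega$ or $\Sigma_R$ stay in the region where $c=\varrho$. This proves (a).

For a broken ray with $y\in\Omega$, write $\xi=-\alpha$ and $\zeta=-\beta$ for the directions of arrival at $y$. Thus $\eta$ is parallel to $\xi+\zeta$. The vertical slowness is constant along rays, and the receiver leg descends a definite depth in bounded time. So, for some $\epsilon>0$,
\begin{equation}\label{eq down}
\xi_3>0,\qquad\zeta_3\ge\epsilon,\qquad|\eta_3|\ge\tfrac\epsilon2|\eta|>0 .
\end{equation}
Write $\hat\xi=(\xi_1,\xi_3)$, and similarly for other vectors. At $y=y_0$, the semicircle from $(r,1)$ to $(z_0,1)$ gives
\begin{equation}\label{eq slope}
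\zeta_1/\zeta_3=\tfrac12(z_0-r)<\kappa:=\tfrac12(z_0-r_{min}).
\end{equation}
Also $\zeta_2=-\dot\varphi\ne0$, since $\varphi$ changes by an odd multiple of $\pi$.

\emph{Step 2: an illuminated covector.} This step uses only the model $c=\varrho$, and so does not depend on $T$. Put $\mu_0=\kappa+\sqrt{1+\kappa^2}$. Let $\zeta$ be the direction at $y_0$ of the ray from $R$ along which $\varphi$ increases by $\pi$. For $\mu>\mu_0$ and $l>\zeta_3$, define
$$\hat\xi=l(\mu,1)-\hat\zeta .$$
Let $r\downarrow r_{min}$, $\mu\downarrow\mu_0$ and $l-\zeta_3\downarrow0$. By \eqref{eq slope}, $\hat\xi$ tends to $(|\hat\zeta|,0)$, where the limiting $\hat\zeta$ satisfies $0<|\hat\zeta|<1$. So we can fix $r$, $\mu$ and $l$ with $|\hat\xi|<1$, $\xi_3>0$ and $\xi_1/\xi_3>z_0$. Complete $\hat\xi$ to a unit vector $\xi$.

The ray $\gamma_{y_0,-\xi}$ projects to a semicircle centered at $z=z_0-\xi_1/\xi_3<0$. It therefore meets the surface transversally, at a point $(s_0,0)$ with $\varrho>1$. In particular $s_0\ne0$. Let $t_0$ be the sum of the two travel times. If $t_0\in T$ and $(s_0,0)\in\Sigma_S$, we have a regular broken ray. Hence
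$$(y_0,\eta^0)\in\V,\qquad \eta^0=\xi+\zeta,\qquad\hat\eta^0=l(\mu,1).$$

\emph{Step 3: the sign of $\eta_2$ identifies the branch.} Consider any broken ray with $y=y_0$ and with $\hat\eta$ parallel to $(\mu,1)$. Then $\hat\xi+\hat\zeta=l(\mu,1)$, where now $l=\xi_3+\zeta_3>\zeta_3$. By \eqref{eq down} and \eqref{eq slope},
\begin{align*}
\zeta_2^2-\xi_2^2=|\hat\xi|^2-|\hat\zeta|^2&=l^2(1+\mu^2)-2l(\mu\zeta_1+\zeta_3)\\
&\ge\epsilon^2(\mu^2-2\kappa\mu-1)=:\delta .
\end{align*}
Here $\delta>0$, because $\mu>\mu_0$. Hence $\xi_2+\zeta_2$ has the sign of $\zeta_2$, and its modulus is at least $\delta/2$. That is,
\begin{equation}\label{eq sign}
\sgn(\eta_2\eta_3)=\sgn\zeta_2,\qquad|\eta_2|\ge\tfrac\delta4|\eta| .
\end{equation}

\emph{Step 4: splitting $F$.} Lift the wave operator for $c=\varrho$ to the cover $\varphi\in\R$. Let $\tilde G(\varphi)$ be its forward fundamental solution with pole at $R$, the other variables being suppressed. It is even in $\varphi$. By finite speed of propagation, for $t<t_{max}$ and $y\in\Omega$,
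$$G(R,y,t)=G(y,R,t)=G_++G_-,$$
where
$$G_+=\sum_{j<0}\tilde G(\varphi+2\pi j),\qquad G_-=\sum_{j\ge0}\tilde G(\varphi+2\pi j),$$
and the sums are finite. By evenness, $G_+=G_-$ on $\{\varphi=\pi\}$, which in $\Omega$ is the plane $\{y_2=0\}$.

Inserting $G_\pm$ for the receiver factor in \eqref{def F} gives $F=F_++F_-$. The wavefront relation of $F_\pm$ comes from the broken rays whose receiver leg has $\mp\dot\varphi>0$. At $y_0$, this means $\pm\zeta_2>0$. The kernels of $F_\pm$ can be restricted to $\{y_2=0\}$, because $\lambda\ne0$, and the two restrictions are equal.

\emph{Step 5: the perturbation.} Choose a real $u_0\in\E'(\R^2)$, supported near $\hat y_0$, with
$$WF(u_0)=\{\hat y_0\}\times\{l(\mu,1):l\ne0\};$$
see \cite[Thm.~8.1.4]{Ho}. Put $u_1=u_0(\hat y)\otimes\delta_0(y_2)\in\E'(\Omega)$, with $\delta_0$ the Dirac mass. By Step 4,
$$F_+u_1=F_-u_1 .$$
The set $WF(u_1)$ contains $(y_0,\eta^0)$. Each of its points either has $\hat\eta=0$, or has $y=y_0$ and $\hat\eta$ parallel to $(\mu,1)$.

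Let $g(\eta)$ be a real even symbol of order zero that equals $\sgn(\eta_2\eta_3)$, for large $\eta$, on a conic neighborhood of
$$\{|\eta_2|\ge\tfrac\delta4|\eta|,\ |\eta_3|\ge\tfrac\epsilon2|\eta|\}.$$
Let $\psi\in C_c^\infty(\Omega)$ be real and equal to $1$ near the support of $u_1$. Set
$$u=\psi\,g(D)u_1 .$$
Then $u$ is real. Since $g=\pm1$ near $\eta^0$, we have $(y_0,\eta^0)\in WF(u)$, which is (b).

By \eqref{eq down}, no broken ray has $\hat\eta=0$. By \eqref{eq sign}, $g=\pm1$ near every point of $WF(u_1)$ that is reached by a broken ray of $F_\pm$. So $WF(u\mp u_1)$ misses the right projection of the wavefront relation of $F_\pm$. This relation contains no point with $\eta=0$, so $F_\pm u=\pm F_\pm u_1$ modulo $C^\infty$. Therefore
$$Fu=F_+u_1-F_-u_1=0\quad\text{modulo }C^\infty(\D),$$
which is (c).
\end{proof}

\section{Appendix: Transversality and singularity classes}\label{sec app}

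\subsection{Transversality}

The following is a form of the parametric transversality theorem. Its hypotheses hold for the maps $\mathbf E$ of Sec.~\ref{sec generic}, by the smooth dependence of solutions of ordinary differential equations on parameters.

\begin{lem}\label{lem sard}
Let $Z$ be a second countable manifold, and let $\mathbf E:Z\times\X\to\R^p$. Suppose that $\mathbf E$ is smooth on $Z\times\mathcal A$ for each finite-dimensional affine subspace $\mathcal A\subset\X$. Suppose also that $\mathbf E$ and its directional derivatives are continuous on $Z\times\X$. Let $\mathcal S$ be the set of zeros of $\mathbf E$ at which $d_{z,f}\mathbf E$ is onto. Then, for $f$ in a residual set, $\{z:(z,f)\in\mathcal S\}$ is contained in a submanifold of $Z$ of codimension $p$.
\end{lem}

\begin{proof}
Each point of $\mathcal S$ has an open neighborhood $O\times\mathcal U$ on which $d\mathbf E$ is onto when restricted to $TZ\oplus L$, for some fixed finite-dimensional $L\subset\X$. Let $K\subset O$ be a compact neighborhood of the $Z$-component of the point. Let $\mathcal U'$ be the set of $f\in\mathcal U$ such that $d_z\mathbf E$ is onto at all zeros of $\mathbf E(\cdot\,;f)$ in $K$.

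The set $\mathcal U'$ is open, by compactness. It is also dense in $\mathcal U$. Indeed, for $f\in\mathcal U$, the pairs $(z,h)\in O\times L$ with $h$ small and $\mathbf E(z;f+h)=0$ form a manifold. If $h$ is a regular value of its projection to $L$, then $f+h\in\mathcal U'$, and almost every $h$ is a regular value by Sard's theorem.

Since $Z\times\X$ is second countable, countably many sets $(\operatorname{int}K_i)\times\mathcal U_i$ cover $\mathcal S$. Let $f$ lie outside the meager set $\bigcup_i(\mathcal U_i\setminus\mathcal U_i')$. Then every $z$ with $(z,f)\in\mathcal S$ is a zero of $\mathbf E(\cdot\,;f)$ at which $d_z\mathbf E$ is onto. Such zeros form a submanifold of codimension $p$.
\end{proof}

\subsection{Singularity classes}\label{sec sing}

Consider a map between manifolds whose dimensions differ by one. Suppose that its differential drops rank, by exactly one, on a submanifold $\Sigma$ of codimension two. Suppose also that the maximal minors of the differential generate the ideal of $\Sigma$, and that its kernel meets $T\Sigma$ only in $0$. The map is a \emph{submersion with folds} if the source has the larger dimension, and a \emph{cross cap} if the target does; see \cite[Sec.~2]{FG08}.

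A Lagrangian submanifold is locally a graph over one of the coordinate Lagrangian planes. So, after exchanging some coordinates with their duals in $T^*\D$ and in $T^*Y$, we can write $C$ locally as
$$\{(x,\phi_x;\,y,-\phi_y)\},\qquad (x,y)\in\R^4\times\R^3,$$
for a function $\phi(x,y)$. Row operations then reduce $d\pi_L$ and $d\pi_R$ to an identity block together with the $4\times3$ matrix $\phi_{xy}$ or its transpose. Hence the two differentials have the same corank, and their maximal minors generate the same ideal.

\end{document}
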